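\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lab}{\mathrm{lab}}

\begin{document}
\title{Correction of Multidimensional Bursts\\ within One Bit of the Sphere-Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to one bit, the least redundancy of a binary code which corrects one cluster-error in a large $D$-dimensional array. The results are the following.
\begin{enumerate}
\item For a box-error of volume $B$ we construct linear codes whose redundancy exceeds the sphere-packing bound by at most one. The sides of the array only have to be a constant factor longer than those of the box, and its volume has to be at least $2^{CB}$, where $C$ depends only on $D$. An exponential volume is necessary.
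\item The same redundancy is attained in large arrays for every finite family of error patterns. This includes Lee spheres in all dimensions, bursts of limited weight, and arbitrary connected clusters. In this generality the additional bit cannot be removed.
\item In one dimension the additional bit can be removed. For every $b$, perfect binary linear $b$-burst-correcting codes exist for all sufficiently large redundancies. This disproves a recent conjecture of Etzion.
\end{enumerate}
\end{abstract}

\section{Introduction}

A defect in a storage medium tends to damage a cluster of neighboring cells. When the data is written in two or more dimensions, the cluster may be a box, a Lee sphere, or a connected set with no particular form. We ask how many redundancy bits are needed to correct one such cluster.

Let $[n]=\{0,\ldots,n-1\}$, and let all logarithms be to base 2. Codewords are binary arrays on $\cA=[n_1]\times\cdots\times[n_D]$, whose volume is $N$. An \emph{error} is the nonempty set of positions which were changed. An \emph{error model} is a translation-invariant set $\cE$ of errors in $\Z^D$, each of which fits in a $b_1\times\cdots\times b_D$ box of volume $B$. If every error which fits in the box is allowed, we speak of \emph{box-errors}. Let $P$ be the number of \emph{patterns}, i.e., of errors up to translation, and let $\cE(\cA)$ be the set of errors contained in $\cA$. If $n_j\ge b_j$ for all $j$ then
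\begin{equation}\label{eq:count}
P\prod_{j=1}^D(n_j-b_j+1)\le|\cE(\cA)|\le PN .
\end{equation}
For a function $h$ on positions write $h(e)=\sum_{x\in e}h(x)$. A map $h:\cA\to\F_2^r$ is a parity-check matrix of a code correcting $\cE$ if the syndromes $h(e)$, $e\in\cE(\cA)$, are nonzero and distinct. Hence the redundancy of a linear code satisfies the sphere-packing bound
\begin{equation}\label{eq:sp}
r\ge\lceil\log(|\cE(\cA)|+1)\rceil .
\end{equation}
Without the ceiling, this holds for nonlinear codes too. For box-errors in an array which contains two disjoint boxes there is also the Reiger bound $r\ge2B$~\cite{Rei}. The quantity $r-\lceil\log N\rceil$ is the \emph{excess redundancy}.

Etzion and Yaakobi~\cite[Theorem 4]{EY} constructed codes for box-errors of odd volume with excess redundancy at most $B+\lceil\log(b_1B^{D-2})\rceil+1$. The sides of their arrays are dictated by optimum one-dimensional codes, and they name the great length of these codes as the main weakness of the method. They also ask for the optimal excess redundancy for an arbitrary cluster of size $b$. In the plane their lower bound has order $b$ and their upper bound has order $b\log b$.

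Our goal is to reach~\eqref{eq:sp} for every error model, and to do so in arrays which are not much larger than necessary. For fixed $D$ and $\eps>0$ we obtain linear codes with
\begin{equation}\label{eq:main}
r\le\lceil\log((1+\eps)PN)\rceil
\end{equation}
whenever $n_j\ge Cb_j$ for all $j$ and $N$ is large enough, where $C=C(D,\eps)$. By~\eqref{eq:count}, for small $\eps$ and large $C$ this is at most one more than~\eqref{eq:sp}. It equals~\eqref{eq:sp} unless $|\cE(\cA)|$ is just below a power of two. For box-errors it suffices that $\log N\ge CB$ (Theorem~\ref{thm:box}). For any other shape, $\log N$ has to be polynomial in $B$ (Theorem~\ref{thm:general}). For long one-dimensional codes we attain~\eqref{eq:sp} exactly (Theorem~\ref{thm:perfect}).

The paper proceeds as follows. Section~\ref{sec:known} reviews earlier constructions and the ideas taken from them. In Section~\ref{sec:adaptive} we introduce parity checks which depend on a part of the syndrome, and in Section~\ref{sec:array} we turn them into ordinary linear codes. This is applied to box-errors in Section~\ref{sec:box} and to arbitrary clusters in Section~\ref{sec:arbitrary}. Perfect codes are constructed in Section~\ref{sec:perfect}, independently of Sections~\ref{sec:adaptive}--\ref{sec:arbitrary}. Section~\ref{sec:conclusion} lists what remains open.

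\section{Known Constructions}\label{sec:known}

The following results are the closest to ours.
\begin{itemize}
\item Fire codes~\cite{Fire} correct a burst of length $b$ with excess redundancy about $2b$. A greedy choice of the parity-check matrix gives about the same. We know of no substantial improvement for lengths $2^{O(b)}$.
\item Abdel-Ghaffar, McEliece, Odlyzko, and van Tilborg~\cite{AMOT} found, for each $b$, cyclic $b$-burst-correcting codes of length $2^m-1$ and redundancy $m+b-1$ for infinitely many $m$. Their character-sum argument imposes a condition for each irreducible polynomial of degree less than $b$, and so it yields lengths which are doubly exponential in $b$. These are the component codes of~\cite{EY}. Related methods give perfect codes for bursts of limited magnitude~\cite{WS,YCFG}.
\item Abdel-Ghaffar~\cite{Abd} obtained excess redundancy $B$ for rectangles in two-dimensional arrays of special sizes.
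\item Multidimensional codes close to~\eqref{eq:sp} are known for some very small clusters~\cite{SE,YE,Fold}, and for bursts of weight two~\cite{BES}.
\item Etzion constructed perfect linear 2-burst-correcting codes over $\F_2$~\cite{E01} and over $\F_3$~\cite{E26}. He conjectured that there is no perfect linear $b$-burst-correcting code with $2<b<n$~\cite[Conjecture 1]{E26}.
\end{itemize}

We use several known ideas. Identifying the pattern first and locating it afterwards goes back to~\cite{Fire,AMT}, and summing the array over residue classes is used in~\cite{BBZS,EY}. Choosing a second hash function according to the value of the first is due to Fredman, Koml\'os, and Szemer\'edi~\cite{FKS}. Encoding a branching program by a triangular matrix follows Valiant~\cite{Val}. The bilinearity of $u^2y$ in characteristic two is familiar from symplectic spreads~\cite{Kan}. Section~\ref{sec:perfect} combines the cyclotomic method of~\cite{Wil,AMOT}, absorption as used for designs~\cite{KSS}, and parallel and reversed copies of a matrix as in~\cite{E01}. It relies on the following standard consequence of Weil's bound~\cite[Theorem 5.41]{LN}.

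\begin{theorem}\label{thm:weil}
For all $k$ and $s$ there is $q_0$ with the following property. Let $q\ge q_0$ be a prime power, let $H$ be a subgroup of index $k$ in $\F_q^*$, let $t_1,\ldots,t_s\in\F_q$ be distinct, and let $H_1,\ldots,H_s$ be cosets of $H$. Then some $\gamma\in\F_q$ satisfies $\gamma+t_i\in H_i$ for all $i$.
\end{theorem}

\section{Adaptive Parity Checks}\label{sec:adaptive}

Suppose that the decoder could read a first part $u$ of the syndrome, and then choose the remaining parity checks according to $u$. Good codes would then be much easier to find. In this section we show that fixed parity checks can imitate such a choice. The imitation needs additional rows, but these rows are not wasted, since they can store the position of the error.

\subsection{Programs}

A \emph{program} of size $s$ is a list $v_1,\ldots,v_s$ of functions from $\F_2^K$ to $\F_2^c$. Each $v_i$ is either constant or satisfies
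\begin{equation}\label{eq:step}
v_i(u)=(1+\ell(u))v_j(u)+\ell(u)v_k(u)
\end{equation}
for some $j,k<i$ and some linear form $\ell$. A function is \emph{available} if it is a sum of functions in the list. We will use three simple facts.
\begin{itemize}
\item ({\bf p.1}) A function of $d$ bits of $u$ can be put in the list at the price of fewer than $2^{d+1}$ new functions, namely the nodes of its decision tree.
\item ({\bf p.2}) Suppose a procedure computes a function of $u$, using fixed tables and reading $u$ only through linear forms. If it has $s$ states, including a time counter, then the function belongs to a program of size $s$. Indeed, associate with each state the output reached from it, and list the states by decreasing time.
\item ({\bf p.3}) Let $\phi_u(w)=\sum_{i}w_i\prod_{j<i}(1+u_j)$ for $w\in\F_2^K$. This is linear in $w$, and $\phi_u(u)=1$ for $u\ne0$. For a fixed vector $Y$, adding $K+1$ functions makes $u\mapsto\phi_u(w)Y$ available for all $w$.
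\end{itemize}

\begin{lemma}\label{lem:linear}
Let a program of size $s$ be given, and let $t\ge c+s$ be a multiple of $K$. There are linear maps $G_u:\F_2^{2t-c}\to\F_2^{2t}$ which depend linearly on $u$, and linear maps $L_u:\F_2^{2t}\to\F_2^c$ for $u\ne0$, such that
\begin{enumerate}
\item for $u\ne0$, $G_u$ is injective and $L_uG_u=0$;
\item for each available function $\lambda$ there is a vector $z_\lambda$ with $L_uz_\lambda=\lambda(u)$ for all $u\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pad the program so that $s=t-c$, and write $\F_2^t=\F_2^c\oplus\F_2^s$. Let $V_u(a,w)=a+\sum_iw_iv_i(u)$. Define $R_u:\F_2^s\to\F_2^t$ on the unit vectors $\mathbf e_i$ as follows. If $v_i$ is constant then $R_u\mathbf e_i=(v_i,\mathbf e_i)$. If $v_i$ is given by~\eqref{eq:step} then
\[
R_u\mathbf e_i=\bigl(0,\ \mathbf e_i+(1+\ell(u))\mathbf e_j+\ell(u)\mathbf e_k\bigr).
\]
Then $V_uR_u=0$, and $R_u$ is injective because its second component is unitriangular. Also $R_u=R+R'_u$, where $R$ is constant and $R'_u$ is linear in $u$.

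To dispose of the constant term, identify $\F_2^K$ with the field $F=\F_{2^K}$ and $\F_2^t$ with $F^{t/K}$. For $w\in\F_2^s$ and $y,y_1,y_2\in F^{t/K}$ let
\[
G_u(w,y)=(u^2y+uRw,\ uy+R'_uw),\qquad L_u(y_1,y_2)=V_u(u^{-1}y_1+y_2).
\]
Squaring is linear over $\F_2$, so $G_u$ is linear in $u$. If $(y_1,y_2)=G_u(w,y)$ and $u\neq0$, then $u^{-1}y_1+y_2=R_uw$. This gives $L_uG_u=0$. It also shows that $G_u(w,y)=0$ forces $w=0$, and then $y=0$. Finally, for $\lambda=\sum_iw_iv_i$ take $z_\lambda=(0,(0,w))$.
\end{proof}

\subsection{Adaptive schemes}

Let $p_j\ge b_j$ be integers, $\Lambda=p_1\Z\times\cdots\times p_D\Z$, and $\Pi=\prod_jp_j$. A \emph{scheme} for $\cE$ consists of a program of size $s$, an index set $\Theta$ of size $T$, and, for each $\theta\in\Theta$ and $x\in\Z^D$, a vector $\omega_\theta(x)\in\F_2^K$ and an available function $\lambda_{\theta,x}$. Both depend only on $\theta$ and $x\bmod\Lambda$. For $\theta\in\Theta$ and $e\in\cE$ let
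\[
u=\omega_\theta(e),\qquad\mu=\sum_{x\in e}\lambda_{\theta,x}(u).
\]
We require that
\begin{itemize}
\item ({\bf s.1}) $u\ne0$;
\item ({\bf s.2}) $(u,\mu)$ determines $\theta$, and determines $e$ up to translation by $\Lambda$.
\end{itemize}
The \emph{cost} of the scheme is $\kappa=2^{K+c}/(T\Pi)$, and its \emph{complexity} is $\sigma=s+K+c$. By (s.2) we have $T\Pi P\le2^{K+c}$, so the cost is at least $P$.

\section{Construction for Multidimensional Arrays}\label{sec:array}

We now turn a scheme into a linear code. The array is cut into slabs, and each slab stores its own vector $X$ in the rows supplied by Lemma~\ref{lem:linear}. Errors near the border of a slab are so rare that a random choice can separate them.

Fix $D$ and $\eps$. Implied constants depend only on them, and $C=C(D,\eps)$ is sufficiently large. Reorder the axes so that $n_1$ is the longest side, and assume
\begin{equation}\label{eq:hyp}
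n_j\ge Cp_j\quad(1\le j\le D),\qquad\log n_1\ge C\sigma .
\end{equation}

\subsection{The parity-check matrix}

Fix $f$ with $(1+\eps)(1-2^{-f})\ge1+\eps/2$. Let the program take values in $\F_2^c\oplus\F_2^f$. By (p.3), we can add $f(K+1)$ functions so that $u\mapsto(0,\phi_u(w)Y)$ is available for all $w$ and all $Y\in\F_2^f$. Apply Lemma~\ref{lem:linear} to this program, with $t=O(\sigma)$. A \emph{label} is a triple $(\theta,X,Y)$ with $\theta\in\Theta$, $X\in\F_2^{2t-c-f}$, and $0\ne Y\in\F_2^f$. There are $S=T2^{2t-c}(1-2^{-f})$ labels. Let
\[
r=\lceil\log((1+\eps)\kappa N)\rceil,\qquad m=r-K-2t,\qquad W=\prod_{j\ge2}\lceil n_j/p_j\rceil,\qquad M=p_1\left\lfloor\frac{2^m-1}{W}\right\rfloor .
\]
Then $S2^m\ge(1+\eps/2)N/\Pi$ and $W\le(1+1/C)^{D-1}Np_1/(n_1\Pi)$. Hence
\begin{equation}\label{eq:room}
\frac{2^m}{W}\ge\Bigl(1+\frac\eps3\Bigr)\frac{n_1}{p_1S}.
\end{equation}
The numbers $S$, $T$, $\Pi$, and $P$ are all $2^{O(\sigma)}$. So by~\eqref{eq:hyp}, $2^m/W$ exceeds any prescribed constant power of $2^\sigma$ once $C$ is large. In particular $M\ge4b_1$ and $SM\ge p_1S(2^m/W-2)\ge n_1$.

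The \emph{slabs} are the sets $\{x\in\Z^D:iM\le x_1<(i+1)M\}$, $i\in[S]$. They contain $\cA$, and we give them distinct labels. Let $\bar x_1=x_1\bmod M$. The \emph{gap} of a slab is given by $\bar x_1<b_1$, and its \emph{core} by $2b_1\le\bar x_1<M-b_1$. No error meets both a gap and a core. The positions of an error which are outside the gaps lie in one slab.

The column of a position $x$ in the slab with label $(\theta,X,Y)$ is
\[
h(x)=(h_1(x),h_2(x),h_3(x))\in\F_2^K\oplus\F_2^{2t}\oplus\F_{2^m}.
\]
In the gap let $h_1(x)=0$ and $h_2(x)=0$. Elsewhere let
\[
h_1(x)=\omega_\theta(x),\qquad h_2(x)=G_{\omega_\theta(x)}X+z_\lambda,
\]
where $\lambda(u)=(\lambda_{\theta,x}(u),\phi_u(\omega_\theta(x))Y)$ in the core, and $\lambda(u)=(\lambda_{\theta,x}(u),0)$ outside the core.

To define $h_3$, let $W_j=\prod_{i>j}\lceil n_i/p_i\rceil$ and
\[
\iota(x)=W\lfloor\bar x_1/p_1\rfloor+\sum_{j\ge2}W_j\lfloor x_j/p_j\rfloor .
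\]
On $\cA$ we have $0\le\iota(x)<2^m-1$, and $\iota(x)$ together with $x\bmod\Lambda$ determines $(\bar x_1,x_2,\ldots,x_D)$. The \emph{color} of $x$ is $(x_1,x\bmod\Lambda)$ in a gap and $(\theta,Y,x\bmod\Lambda)$ elsewhere, with the two kinds of colors regarded as different. Let $\beta$ be primitive in $\F_{2^m}$ and let
\[
h_3(x)=\rho_{\mathrm{color}(x)}\,\beta^{\iota(x)},
\]
where the coefficients $\rho\in\F_{2^m}$, one for each color, are chosen below.

\subsection{Correction of the errors}

Call an error \emph{marginal} if it is not contained in a core. Call two errors \emph{twins} if they avoid the gaps and occupy the same place in two different slabs with the same $\theta$ and $Y$.

\begin{lemma}\label{lem:rho}
The coefficients $\rho$ can be chosen so that $h_3(e)\ne0$ for all $e\in\cE(\cA)$, and $h_3(e)\ne h_3(e')$ for all distinct marginal $e,e'\in\cE(\cA)$ which are not twins.
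\end{lemma}

\begin{proof}
Regard $h_3(e)$ as a linear form in the coefficients. The positions of $e$ have distinct colors, so this form is nonzero. If the forms of $e$ and $e'$ coincide, their positions are matched in pairs with equal color and equal $\iota$. Matched positions differ by a multiple of $M$ along the first axis, and the multiple is the same for all pairs since $M\ge4b_1$. If $e$ meets a gap then the multiple is zero, because a gap color records $x_1$. Otherwise $e$ and $e'$ are equal or twins. Thus each condition of the lemma requires a nonzero form not to vanish.

We count these forms up to scalar multiples. Errors inside cores give at most $T2^f\Pi P$ forms. The least first coordinate of a marginal error has at most $4b_1$ possible values in each slab. Hence the marginal errors fall into at most $E=4S\Pi P$ classes under translation by $\{0\}\times p_2\Z\times\cdots\times p_D\Z$. In each class take the error $e_0$ whose lexicographically first position satisfies $x_j\in[p_j]$ for $j\ge2$. Every member $e$ of the class which lies in $\cA$ has $h_3(e)=\beta^dh_3(e_0)$ for some $d\in[W]$. So marginal errors and their pairs give at most $E+2WE^2$ forms. The total is $W2^{O(\sigma)}$, which is less than $2^m$ by~\eqref{eq:room}. A nonzero form vanishes at a random point with probability $2^{-m}$, so a suitable choice exists.
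\end{proof}

\begin{theorem}\label{thm:compile}
If $\cE$ has a scheme of cost $\kappa$ and complexity $\sigma$, and~\eqref{eq:hyp} holds, then some linear code on $\cA$ corrects $\cE$ with redundancy at most $\lceil\log((1+\eps)\kappa N)\rceil$.
\end{theorem}

\begin{proof}
The matrix $h$ has $r$ rows, and all syndromes are nonzero by Lemma~\ref{lem:rho}. Let $e\in\cE(\cA)$ and $u=h_1(e)$. The \emph{flag} of $e$ is zero if $u=0$, and otherwise it consists of the last $f$ coordinates of $L_uh_2(e)$. It depends only on the syndrome.

Suppose $u\ne0$, and let $(\theta,X,Y)$ label the slab which contains the part of $e$ outside the gaps. Since $G$ is linear in its index, $h_2(e)$ is $G_uX$ plus a sum of vectors $z_\lambda$. By Lemma~\ref{lem:linear} the flag is $\phi_u(\omega_\theta(e\cap\text{core}))Y$, which is $0$ or $Y$. It follows that an error which meets a gap has flag zero. By (s.1) and (p.3), an error inside a core has flag $Y\ne0$.

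Now let $h(e)=h(e')$. If the flag is zero, both errors are marginal, so by Lemma~\ref{lem:rho} they are equal or twins. If the flag is nonzero, both avoid the gaps and their slabs have the same $Y$. The first $c$ coordinates of $L_uh_2(e)$ are then the vector $\mu$ of the scheme. By (s.2) the slabs have the same $\theta$, and $e'=e+v$ with $v\in\Lambda$. Therefore $h_3(e')=\beta^{\iota(x+v)-\iota(x)}h_3(e)$ for $x\in e$. As $h_3(e)\ne0$, we get $\iota(x+v)=\iota(x)$, and again the errors are equal or twins.

Twins lie in slabs with $X\ne X'$, and they satisfy $h_2(e)+h_2(e')=G_u(X+X')\ne0$. Hence $e=e'$.
\end{proof}

\section{Box-Errors}\label{sec:box}

We construct a scheme for box-errors whose cost is nearly $P$ and whose complexity is $O(B)$. The vector $u$ gives the residues of the erroneous positions modulo the box, and $\mu$ gives the upper corner of the error. Fix a small $\eta>0$ and let $g=\lceil\log(1/\eta)\rceil$. Order the axes so that $b_1$ is the longest side of the box, and assume $b_1\ge g/\eta$. Let $q=B/b_1$. The constant in $O(\eta)$ depends only on $D$.

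\subsection{The first checks}

Let $K=B$, and let $\omega(x)$ be the unit vector indexed by the residue $(x_j\bmod b_j)_j$. A vector in $\F_2^B$ is divided into $b_1$ \emph{slices} of $q$ bits, according to the first coordinate of the index.

If $q\ge g$, let $\Theta$ consist of the identity map of $\F_2^B$. If $q<g$, form $\lfloor b_1/g\rfloor$ disjoint groups of $g$ slices, and regard each group as an element of $\F_{2^{gq}}$. In this case let $\Theta=\F_{2^{gq}}^*$, where $\theta$ multiplies each group and fixes the remaining slices. In both cases put $\omega_\theta=\theta\omega$. Positions in a box have distinct residues, so (s.1) holds.

For a given $u$, call a pair $(\theta,i)$ \emph{occupied} if slice $i$ of $\theta^{-1}u$ is nonzero. A group accounts for either $0$ or $g(2^{gq}-2^{gq-q})$ occupied pairs. Reserve this many numbers for each group, and $T$ numbers for each slice outside the groups. Let $\ell_1$ be the total. We obtain a numbering $\rk_1(\theta,i)\in[\ell_1]$ which is injective on the occupied pairs, is zero on the other pairs inside the groups, and has each value depending on at most $g^2$ bits of $u$. Moreover,
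\begin{equation}\label{eq:ell}
\frac{\ell_1}{Tb_1}\le(1+O(\eta))(1-2^{-q}).
\end{equation}
Indeed, the left side is 1 if $q\ge g$, and otherwise it is at most $(1-2^{-q})/(1-2^{-gq})+g/b_1$. For $j\ge2$ simply let $\ell_j=b_j$ and $\rk_j(\theta,i)=i$.

\subsection{The adaptive checks}

Let $c_j$ be least with $2^{c_j}\ge4\ell_j/\eta$, and let $k_j=4\lfloor2^{c_j}/(4\ell_j)\rfloor$. Then
\begin{equation}\label{eq:k}
(1-\eta)2^{c_j}\le k_j\ell_j\le2^{c_j},\qquad k_j\le8/\eta .
\end{equation}
Put $p_j=k_jb_j$ and $c=\sum_jc_j$. We define the $j$th block of $c_j$ coordinates of $\lambda_{\theta,x}(u)$, for fixed $j$, $\theta$, and $u\ne0$.

For $y=ab_j+i$ with $i\in[b_j]$, let $\lab(y)\in\F_2^{c_j}$ be the binary expansion of $k_j\rk_j(\theta,i)+(a\bmod k_j)$. The expansions of four consecutive integers which start at a multiple of 4 sum to zero. Hence the $p_j$-periodic function $Q(ab_j+i)=\sum_{a'=0}^{a\bmod k_j}\lab(a'b_j+i)$ satisfies
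\[
Q(y)+Q(y-b_j)=\lab(y)\qquad(y\in\Z).
\]
Let $\tau(x)=(B/b_j)x_j+\langle x\rangle$, where $\langle x\rangle\in[B/b_j]$ numbers the residues of the other coordinates of $x$. Then $\tau\bmod B$ corresponds to a residue modulo the box. Let $U_\tau$ be the bit of $\theta^{-1}u$ at this residue, which is a linear form in $u$. Let $\tau^-$ be the largest integer below $\tau$ with $U_{\tau^-}=1$, and let $\hat Q(\tau)=Q(\lfloor\tau b_j/B\rfloor)$. The $j$th block of $\lambda_{\theta,x}(u)$ is defined as
\[
\hat Q(\tau(x))+\hat Q(\tau(x)^-).
\]
It depends on $x$ only modulo $\Lambda$.

\begin{lemma}\label{lem:box}
These checks form a scheme of complexity $O(B)$ and cost at most $(1+O(\eta))P$.
\end{lemma}

\begin{proof}
Let $\omega_\theta(e)=u$ and $y_j=\max_{x\in e}x_j$. The numbers $\tau(x)$, $x\in e$, are exactly the $\tau$ with $U_\tau=1$ in some interval of $B$ integers. If $\tau_0$ and $\tau_1$ are the least and the largest of them, then $\tau_0^-=\tau_1-B$. The $j$th block of $\mu$ therefore telescopes to
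\[
\hat Q(\tau_1)+\hat Q(\tau_1-B)=Q(y_j)+Q(y_j-b_j)=\lab(y_j).
\]
The pair $(\theta,y_1\bmod b_1)$ is occupied, so the first block determines $\theta$ and $y_1\bmod p_1$. The other blocks determine $y_j\bmod p_j$. The error consists of those positions in the box with upper corner $(y_1,\ldots,y_D)$ whose residues lie in the support of $\theta^{-1}u$. This proves (s.2).

By (p.1), each of the $p_j$ functions $Q(y)$ of $u$ needs fewer than $2^{g^2+1}$ program steps. Define $v_{-B}=0$ and $v_{\tau+1}=(1+U_\tau)v_\tau+U_\tau\hat Q(\tau)$. For $u\ne0$ and $\tau\ge0$ we have $v_\tau=\hat Q(\tau^-)$, and only $\tau<k_jB$ is needed. Since $T\le2^{g^2}$ and $k_j\le8/\eta$, the whole program has size $O(B)$. Also $K+c=O(B)$.

By~\eqref{eq:ell} and~\eqref{eq:k},
\[
\kappa\le2^B(1-\eta)^{-D}\frac{\ell_1}{Tb_1}\le(1+O(\eta))\,2^B(1-2^{-q}).
\]
The patterns correspond to the subsets of $[b_1]\times\cdots\times[b_D]$ which meet every face $x_j=0$. Since $B/b_j\ge b_1$ for $j\ge2$, we get $P\ge2^B(1-2^{-q}-(D-1)2^{-b_1})$. As $2^{-b_1}\le\eta$ and $1-2^{-q}\ge1/2$, the bound on the cost follows.
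\end{proof}

\begin{theorem}\label{thm:box}
For every $D$ and $\eps>0$ there is $C$ with the following property. For every box of volume $B$, and every array with $n_j\ge Cb_j$ for all $j$ and $N\ge2^{CB}$, there is a binary linear code which corrects a box-error and has redundancy at most $\lceil\log((1+\eps)PN)\rceil$.
\end{theorem}

\begin{proof}
Take $\eta$ small in terms of $D$ and $\eps$. If the longest side of the box is at least $g/\eta$, combine Lemma~\ref{lem:box} with Theorem~\ref{thm:compile}, applied with a smaller $\eps$. Condition~\eqref{eq:hyp} holds for large $C$, since $p_j\le8b_j/\eta$ and the longest side of the array is at least $N^{1/D}$. The finitely many remaining boxes are covered by Theorem~\ref{thm:general} below, whose proof does not use this section.
\end{proof}

\noindent{\bf Remark:} Since $P\le2^B$, the excess redundancy is at most $B+1$. By the Reiger bound this is possible only if $\log N\ge B-2$. Thus the condition on $N$ is best possible up to the value of $C$.

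\section{Correction of Arbitrary Bursts}\label{sec:arbitrary}

Regard the subsets of the $b_1\times\cdots\times b_D$ box as binary vectors. Say that $\cE$ is \emph{generated by $J$ spaces} if there are $J$ linear spaces of such vectors whose nonzero members, with their translates, form $\cE$. The errors confined to a translate of one shape are generated by one space. Every error model is generated by $P$ spaces of dimension one.

\begin{lemma}\label{lem:general}
There is an absolute constant $C_0$ such that, for fixed $D$ and small $\eta>0$, a model generated by $J$ spaces has a scheme with $p_j=2b_j$, cost $(1+O(\eta))P$, and complexity $O((JB)^{C_0})$.
\end{lemma}

\begin{proof}
With $p_j=2b_j$, two errors have the same image in $\Z^D/\Lambda$ only if they are translates by $\Lambda$. So the errors modulo $\Lambda$ are $\Pi P$ distinct nonzero vectors of $\F_2^\Pi$. They are the nonzero members of $\nu=J\Pi$ subspaces. Let $g$ be least with $2^g>\Pi\nu^2$, and let $K$ be least with $\delta=\Pi P2^{-K}\le\eta2^{-g}$. Put
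\[
T_0=\left\lceil\frac{K4^g}{(\eta\delta)^2}\right\rceil,\qquad c=\lceil\log((1+5\eta)\delta T_0)\rceil,\qquad T=\left\lfloor\frac{2^c}{(1+5\eta)\delta}\right\rfloor\ge T_0 .
\]
Then $\kappa\le(1+1/T)(1+5\eta)P=(1+O(\eta))P$. Since $P\le2^B$, the numbers $K$, $2^g$, $1/\delta$, $T$, and $2^c$ are polynomial in $JB$.

For $\theta\in[T]$ choose independent uniformly random linear maps $\omega_\theta:\F_2^\Pi\to\F_2^K$, conditioned on mapping no error to zero. This condition has probability at least $1-\delta$, and it gives (s.1). The \emph{bucket} $(\theta,u)$ is the set of errors modulo $\Lambda$ with $\omega_\theta(e)=u$. It has at most $\nu$ members, because $\omega_\theta$ is injective on each subspace. Give it weight $0$ if it is empty, $1$ if it has one member, and $2^g$ otherwise, in which case we call it \emph{crowded}.

Two distinct nonzero binary vectors are linearly independent. So for $u\ne0$ the expected weight is at most $(\delta+2^g\delta^2)/(1-\delta)\le(1+4\eta)\delta$. By Hoeffding's inequality, the total weight of the $T$ buckets of $u$ exceeds $(1+5\eta)\delta T$ with probability at most $\exp(-2T\eta^2\delta^2/4^g)<2^{-K}$. Hence we can fix the maps so that the total weight is at most $2^c$ for every $u\ne0$.

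For each $u$, assign consecutive intervals of $[2^c]$ to its buckets, with lengths equal to their weights. Take the crowded buckets first, and otherwise follow the order of $\theta$. Let $a(\theta,u)$ be the binary expansion of the start of the interval. For a crowded bucket its $g$ low-order bits are zero, and we identify these bits with $\F_{2^g}$. Number the residues modulo $\Lambda$ by $\langle x\rangle\in[\Pi]$. Since $2^g>\Pi\nu^2$, there is $\gamma\in\F_{2^g}$ for which the sums $\sum_{x\in e}\gamma^{\langle x\rangle}$ are distinct over the errors $e$ of the bucket. Take the first such $\gamma$, and define
\[
\lambda_{\theta,x}(u)=\phi_u(\omega_\theta(x))\,a(\theta,u)+\gamma^{\langle x\rangle},
\]
omitting the last term if the bucket is not crowded. By (p.3), $\mu$ lies in the interval of the bucket, and it distinguishes the members of the bucket. This proves (s.2).

It remains to bound the size of the program. Whether a given subspace meets the bucket $(\theta,u)$ is decided by at most $K$ linear equations in $u$. If it does, the bits of the corresponding error are linear forms in $u$. So we can find the weight of a bucket, the number $a(\theta,u)$, the element $\gamma$, and $\phi_u(\omega_\theta(x))$ by nested loops over indices $\theta$, subspaces, equations, positions, and field elements. This takes polynomial time and an absolutely bounded number of variables, each of polynomial range. Apply (p.2) to each of the $T\Pi$ functions $\lambda_{\theta,x}$.
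\end{proof}

Lemma~\ref{lem:general} and Theorem~\ref{thm:compile} give the following result.

\begin{theorem}\label{thm:general}
For every $D$ and $\eps>0$ there is $C$ with the following property. If $\cE$ is generated by $J$ spaces, $n_j\ge Cb_j$ for all $j$, and $\log N\ge C(JB)^{C_0}$, then some binary linear code corrects $\cE$ with redundancy at most $\lceil\log((1+\eps)PN)\rceil$.
\end{theorem}

For a Lee sphere of radius $R$ and volume $V$ we have $J=1$ and $P\le2^V$. So in every dimension the excess redundancy is at most $V+1$, once $\log N$ is polynomial in $R$ and all sides are at least a constant times $R$. For a box-error of weight at most $t$ take $J=\binom Bt$. For an arbitrary cluster, i.e., an error inside a connected set of $b$ positions, take one space for each connected set up to translation. In all these cases the optimal excess redundancy in large arrays differs from $\log P$ by at most $1+o(1)$. In the plane there are at most $4.65^b$ connected sets~\cite{KR}, so $P\le9.3^b$ and the excess redundancy is at most $3.22b+2$. The right order in the problem of~\cite{EY} is therefore $b$.

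The factor $1+\eps$ cannot be dropped for general models.

\begin{theorem}\label{thm:bit}
Let $D=1$, and let the errors be the intervals of length $1$, $2$, or $3$. For even $r\ge4$ and length $n=(2^r+2)/3$, no linear code attains~\eqref{eq:sp}.
\end{theorem}

\begin{proof}
There are $3n-3=2^r-1$ errors. If~\eqref{eq:sp} were attained, their syndromes would be all the nonzero vectors of $\F_2^r$, and these sum to zero. Positions $0$ and $n-1$ lie in three errors, positions $1$ and $n-2$ lie in five, and every other position lies in six. Hence $h(\{0,1\})=h(\{n-2,n-1\})$, a contradiction.
\end{proof}

\section{Perfect One-Dimensional Codes}\label{sec:perfect}

In this section $D=1$, $b\ge2$, and a \emph{burst} is a nonempty subset of $b$ consecutive positions. A word of length $n\ge b$ has $(n-b+2)2^{b-1}-1$ bursts. A code is \emph{perfect} if their syndromes are all the nonzero vectors of $\F_2^r$, each occurring once.

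All spaces are over $\F_2$. A \emph{path} is a finite sequence of vectors. A \emph{cycle} is a cyclic sequence of at least $3b$ vectors, in which bursts may wrap around. A \emph{burst sum} is the sum of the vectors in the positions of a burst. A family of paths and cycles \emph{covers} a set if its burst sums are the elements of this set, each occurring once. We need one path which covers $\F_2^r\setminus\{0\}$. We first obtain one path together with some cycles, and then join them.

\subsection{Covering the complement of a subspace}

\begin{lemma}\label{lem:uniform}
Let $\dim Y\ge b-1$, and let finitely many cycles in $Y$ be given, one of which has a specified run of $b-1$ zeros. For every sufficiently large $k$, this cycle can be lengthened at that run so that every element of $Y$ occurs exactly $k$ times as a burst sum of the family.
\end{lemma}

\begin{proof}
Cyclic sequences are closed walks in the de Bruijn graph $\cG$, whose vertices are $Y^{b-1}$ and whose edges are $Y^b$. Counting each burst at its first position, the edge $(y_1,\ldots,y_b)$ contributes the $2^{b-1}$ sums $y_1+\sum_{i\in I}y_i$, $I\subseteq\{2,\ldots,b\}$. Call a multiset of edges \emph{$k$-uniform} if it is a union of closed walks and contributes each element of $Y$ exactly $k$ times. The graph $\cG$ itself is $k_1$-uniform, where $k_1$ is a power of two.

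There is also a $k_2$-uniform multiset with $k_2$ odd. Let $d=\dim Y$ and $\ell=2^{b-1}-1$. Identify each $(b-1)$-dimensional subspace $V$ with a field, and take the closed walk of length $\ell$ formed by the powers of a primitive element. Each of its edges contributes $V$. Together these walks contribute zero $k_2=\ell\binom{d}{b-1}_2$ times, and this number is odd. They contribute each nonzero vector
\[
\ell\binom{d-1}{b-2}_2=k_2-2^{b-1}\ell\binom{d-1}{b-1}_2
\]
times, where the binomial coefficients are Gaussian. If $d=b-1$ we are done. If $d\ge b$, the powers of a primitive element of $Y\cong\F_{2^d}$ form a closed walk which contributes each nonzero vector $2^{b-1}$ times and never contributes zero. Add $\ell\binom{d-1}{b-1}_2$ copies of this walk.

Since $k_1$ and $k_2$ are coprime, for every large $k$ there is a $k$-uniform multiset which contains as many copies of $\cG$ as we wish. Remove the edges of the given cycles. What remains is balanced and connected, so it has an Euler tour. Insert this tour at the specified zero vertex.
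\end{proof}

\begin{lemma}\label{lem:extend}
Let $\dim Y\ge b-1$. Let $\cF$ be a finite family of paths and cycles in $Y\oplus U$ whose burst sums are distinct and lie outside $Y$. For every sufficiently large $a$ and every sufficiently large multiple $m$ of $a$, the space $U$ can be embedded in $\F_{2^m}$ so that $(Y\oplus\F_{2^m})\setminus Y$ is covered by a family of cycles with the following properties.
\begin{enumerate}
\item It includes the cycles of $\cF$.
\item One further cycle contains the paths of $\cF$ as segments, in a prescribed order, separated by at least $4b$ positions. If $\cF$ has no cycles, this is the only cycle of the family.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a cycle from the $Y$-components of the paths, separated by runs of $4b$ zeros. If there are no paths, use one such run. Apply Lemma~\ref{lem:uniform}, with $k=2^a-1\ge|U|$, to this cycle and the $Y$-components of the cycles of $\cF$, lengthening one of the separating runs. Let $y_0,\ldots,y_{L-1}$ be the lengthened cycle. Call its positions outside the paths \emph{free}, and number the positions so that the first $b$ and the last $b$ are free.

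Let $H=\langle\beta\rangle$ be the subgroup of index $k$ in $\F_{2^m}^*$. Introduce a variable over $\F_{2^m}$ for each vector in a basis of $U$, and a variable $c_x$ for each free position $x$. For a position $x$ in a path, let $c_x$ be its $U$-component, which is a sum of variables. Consider the cycle of length $L|H|$ whose entry in position $iL+x$ is $(y_x,\beta^ic_x)$. Consider also the images of the cycles of $\cF$ under multiplication of the second component by the elements of $H$.

Call a burst \emph{basic} if it belongs to a cycle of $\cF$, or if it belongs to the long cycle and starts in $[L]$. The burst sums of the whole family are the $H$-orbits of the basic burst sums. Each $y\in Y$ is the first component of exactly $k$ basic burst sums. It suffices to put their $k$ second components in the $k$ different cosets of $H$.

These second components are linear forms in the variables. For a basic burst without free positions, the form is a nonzero vector of $U$. We claim that the nonzero vectors of $U$, together with the forms of the basic bursts having a free position, are pairwise nonproportional. Only the case of two such bursts needs an argument. If their forms are proportional, they have the same free positions modulo $L$. If one of them runs past position $L-1$, both consist of free positions only, and they are equal. Otherwise all coefficients are $0$ or $1$, so the forms are equal. The other positions of the two bursts lie among $b-1$ positions at one end of one path. If they differed, their symmetric difference would be a burst of that path with sum in $Y$. This proves the claim.

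Assign distinct cosets to the nonzero vectors of $U$. The basic burst sums without free positions are distinct, so those with the same first component receive distinct cosets. For each $y$, assign the remaining cosets to the remaining basic bursts with first component $y$.

The number of forms does not depend on $m$. So for large $m$ there is a point $v$ at which no form $\varphi$ vanishes, and a point $w$ at which the ratios $\varphi(w)/\varphi(v)$ are distinct. We have $\varphi(w+\gamma v)=\varphi(v)(\gamma+\varphi(w)/\varphi(v))$. By Theorem~\ref{thm:weil}, some $\gamma$ puts every form in its assigned coset. In particular, no nonzero vector of $U$ is mapped to zero.
\end{proof}

\begin{lemma}\label{lem:seed}
There is a space $Y$ such that $Y\setminus\{0\}$ is covered by one path of length $2b$ and some cycles.
\end{lemma}

\begin{proof}
Take the path of unit vectors $\mathbf e_1,\ldots,\mathbf e_{2b}$ in $Z=\F_2^{2b}$. Let $v$ be a nonzero vector which it does not cover, with first nonzero coordinate $i$. Then $v$ has a nonzero coordinate beyond $i+b-1$. So the whole coset $v+V$, where $V=\langle\mathbf e_{i+1},\ldots,\mathbf e_{i+b-1}\rangle$, is uncovered. These cosets partition the uncovered nonzero vectors. Each has the form $W\setminus V$, with $\dim W=b$ and $\dim V=b-1$.

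For each coset, apply Lemma~\ref{lem:extend} with $\cF$ empty, once to $W$ and once to $V$. Using coprime values of $a$, we can arrange that the second value of $m$ exceeds the first by one. We obtain a new space $S$, a cycle which covers $(W\oplus S)\setminus W$, and a cycle which covers $(W\oplus S)\setminus V$. The second cycle covers the same vectors as the first, and also the coset.

Let $U$ be the direct sum of the spaces $S$. Apply Lemma~\ref{lem:extend} to $Z\oplus U$ and the family of all the first cycles. This covers the complement of $Z$ in a larger space $Y$. Now replace each first cycle by the corresponding second cycle, and add the path.
\end{proof}

\subsection{Joining the cycles}

Let $F=\F_{2^b}$ and let $\xi$ be primitive in $F$. For a segment $g=(g_1,\ldots,g_{2b-2})$ in $Y$ and $X\in F$, define the \emph{strand} $g^X=(g_i+\xi^iX)_i$ in $Y\oplus F$. Thus $g^0=g$. The burst $e$ of $g^X$ has sum $g(e)+\xi(e)X$, where $\xi(e)=\sum_{i\in e}\xi^i\ne0$. So if some segments in $Y$ have distinct burst sums, their strands with $X\ne0$ have distinct burst sums outside $Y$.

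Suppose that a family contains all the strands of $g$ as disjoint segments, for some linear embedding of $F$. To \emph{switch} at $g$, cut each strand in the middle and attach the left half of $g^X$ to the right half of $g^{X+1}$. Only the bursts which cross a cut are changed, and each of these lies inside a strand. For a fixed such burst $e$, the sums over all the strands run through $g(e)+F$ both before and after the switch. Hence switching preserves the set which is covered.

Call a cycle \emph{ready} for $g$ if it contains $g^1$ and, for each pair $\{X,X+1\}\ne\{0,1\}$, contains $g^X$ followed by the reverse of $g^{X+1}$, with no other strand to be switched between them. For each such pair, switching only reverses the part of the cycle between the two cuts. For the pair $\{0,1\}$, it splices the cycle into the path or cycle which contains $g$.

\begin{theorem}\label{thm:perfect}
For every $b\ge2$ and every sufficiently large $r$, there is a perfect binary linear $b$-burst-correcting code with redundancy $r$ and length $2^{r-b+1}+b-2$. Consequently, for all sufficiently large $n$, the least redundancy of a binary linear $b$-burst-correcting code of length $n$ is exactly $\lceil\log(n-b+2)\rceil+b-1$.
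\end{theorem}

\begin{proof}
Take the family of Lemma~\ref{lem:seed}, and choose a segment of length $2b-2$ in each of its members. Apply Lemma~\ref{lem:extend} to their strands with $X\ne0$, suitably ordered and reversed. It gives one cycle which covers the complement of $Y$ in a larger space and is ready for all the chosen segments. Switch at all of them, performing the reversals first. Each splice reduces the number of members of the family by one, so a single path remains. This gives perfect codes for infinitely many $r$.

To obtain all large $r$, we find coprime $m_1,m_2$ such that a perfect code with large redundancy $r$ yields one with redundancy $r+m$, for $m\in\{m_1,m_2\}$. Let a path cover $Y\setminus\{0\}$. Choose two disjoint segments $g,g'$ of length $2b-2$ in it, and a subspace $Y_0$ of dimension $4b$ which contains them. Lemma~\ref{lem:extend} gives a cycle $(y_x,c_x)$ which covers $(Y_0\oplus\F_{2^m})\setminus Y_0$ and is ready for both segments. Up to isomorphism there are finitely many triples $(Y_0,g,g')$, so two coprime values of $m$ can be fixed which serve all of them. Let $L$ be the length of this cycle. Number its positions so that the strands appear in their prescribed order within positions $b-1,\ldots,L-1$.

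Write $Y=Y_0\oplus E$, where $\dim E\ge\max\{m,3b\}$. Regard $E$ as a field with primitive element $\alpha$, and fix a linear injection $\psi:\F_{2^m}\to E$. Define $\omega_x=\psi(c_x)$ for $b-1\le x<L$, and $\omega_{x+L}=\alpha\omega_x$ for all $x$. Choose $\omega_0,\ldots,\omega_{b-2}$ linearly independent modulo the span of the $b-1$ terms on each side of them. Every burst $e$ then has $\omega(e)\ne0$. If it contains one of the positions $0,\ldots,b-2$ modulo $L$, this follows from the independence. Otherwise it follows from $c(e)\ne0$.

Therefore the cycle $(y_x,c_x,0)$ of length $L$ and the cycle $(y_x,c_x,\omega_x)$ of length $L(|E|-1)$ together cover $(Y\oplus\F_{2^m})\setminus Y$. The first is ready for $g$. The second is ready for $g'$, with $F$ embedded through $c\mapsto(c,\psi(c))$. Switching at $g$ and $g'$ joins both cycles to the path, and gives a perfect code with redundancy $r+m$.

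Every large integer is a nonnegative combination of $m_1$ and $m_2$, so the first statement follows. The second follows by shortening and~\eqref{eq:sp}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have obtained the following results.
\begin{enumerate}
\item For box-errors in any fixed dimension, the sphere-packing bound is attained up to one bit as soon as the volume of the array is a sufficiently large exponential in the volume of the box.
\item The same holds in large arrays for every error model, and for some models the additional bit is needed.
\item For one-dimensional bursts the bound is attained exactly at all large lengths, and perfect codes exist for every burst length.
\end{enumerate}

The most natural statement which we have not proved concerns small arrays. The Reiger and sphere-packing bounds suggest that the optimal redundancy for box-errors is $\max\{2B,\log N+B\}+O(1)$. Theorem~\ref{thm:box} confirms this for $\log N\ge CB$, but the range $\log N<CB$ is open even for $D=1$.

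We also do not know whether the additional bit is ever needed for box-errors in large arrays with $D\ge2$, or what the least redundancy of a perfect 3-burst-correcting code is. Our proof of Theorem~\ref{thm:perfect} gives only very large values.

Finally, our codes involve random choices and large constants, so they do not replace the explicit constructions of~\cite{EY,BES} in practice. It would be useful to make them explicit and to find fast decoders. Lemma~\ref{lem:linear} depends on the linearity of squaring, and a different idea seems to be needed in odd characteristic.

\end{document}
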